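\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}\def\N{\mathbb{N}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}\def\F{\mathbb{F}}\def\T{\mathbb{T}}\def\A{\mathbb{A}}
\def\SW{\mathbb{SW}}\def\dd{\mathbf{d}}\def\kk{\mathbf{k}}
\def\dgm{\mathsf{dgm}}

\begin{document}

\title{Long bars in sliding window persistence are toroidal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sliding window point clouds of a quasiperiodic function accumulate on tori, and long bars in their Rips barcodes are read as evidence of recurrence. Known results bound some of these bars from below. In this paper we determine all of them up to a multiplicative error, in every dimension and for any number of evenly spaced samples. Specifically, for a function with $m$ spectral lines and a well-conditioned window, the Rips filtration is $O(\sqrt m)$-interleaved with an explicit family of disjoint unions of tori, which changes at most $2m+1$ times. The order $\sqrt m$ is optimal: we use high-dimensional expanders to build periodic functions in which spheres persist that long. We also show that in the long-window limit, whatever the spectrum, tori are the only connected finite complexes that persist while the scale grows by a factor of $4$. Applications include a description of the barcode by resonances, and a three gap theorem for $0$-dimensional persistence with any number of frequencies.
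\end{abstract}

\maketitle

\section{Introduction}

A recurrent signal returns close to states it has already visited, and these returns leave a geometric trace. Topological time series analysis measures this trace by combining \emph{sliding window embeddings} with \emph{persistent homology}. The method has been used on gene expression data, video and audio; see \cite{survey} for an overview.

The first ingredient goes back to Takens \cite{takens}. For $f:\R\to\C$, $d\in\N$ and $\tau>0$, put
\[
SW_{d,\tau}f(t)=\big(f(t),f(t+\tau),\dots,f(t+d\tau)\big)\in\C^{d+1}.
\]
A set $T\subset\R$ of observation times then gives the point cloud $\SW_{d,\tau}f=SW_{d,\tau}f(T)$. The second ingredient starts from the \emph{Rips complex} $R_r(X)$ of a metric space $X$, whose simplices are the finite subsets of diameter less than $r$. The \emph{persistence diagram} $\dgm_j^{\mathcal R}(X)$ lists the scales $(a,b)$ at which $j$-dimensional homology classes appear and disappear as $r$ grows. We call such a pair a \emph{bar}, and regard it as long when $b/a$ is large.

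In practice a signal is declared periodic, or quasiperiodic, when the prominent bars of $\SW_{d,\tau}f$ are those of a circle, or of a higher-dimensional torus. Perea and Harer \cite{PH} gave lower bounds for the persistence of periodic functions, and Perea \cite{toroidal} for sums of incommensurate exponentials. Gakhar and Perea \cite{GP} treated general quasiperiodic functions, again by lower bounds. They single out the dependence of the diagrams on $f$, $d$, $\tau$ and $T$ as a main obstacle to validating the method. Lower bounds leave much of this question open. They do not say which other long bars may occur, whether finite sampling or near-resonant frequencies can imitate a different shape, or what a long bar means once it is observed.

More complete computations have been obtained by replacing the point cloud with a product. Kim and Jung \cite{KJ} use the product of the circles traced by the Fourier modes. Suarez Salas and Perea \cite{SP} use a product of finite samples of circles, each described by the three gap theorem. Both rely on the Rips complexes of the circle \cite{AA} and on a persistent K\"unneth formula \cite{Kunneth}; see \cite{Mil,grids} for other product metrics. A product, however, does not record the relations among the frequencies. Our goal is to describe all long bars of the point cloud itself.

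\subsection{Contributions}
The first contribution is a model for the whole Rips filtration. Let $\Lambda$ be the set of nonzero frequencies in the Fourier series of $f$, which we call \emph{spectral lines}, and let $c_\lambda>0$ be the amplitude of $\lambda\in\Lambda$. Let $\A$ be $\R$ or $\Z$, and let $T=I\cap\A$, where $I$ is an interval of length $D\le\infty$. The model at scale $r$ is built as follows.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\begin{enumerate}
\item Keep the lines with $c_\lambda\ge r$, and list them in a vector $\theta_r$. Measure vectors of phases by $\|x\|^2=\sum c_\lambda^2x_\lambda^2$.
\item Start from the group of pairs $(t,x)$ with $t\in\A$ and $x\equiv t\theta_r \bmod 2\pi$.
\item Whenever the group contains a vector $(t,x)$ with $|t|\le D$ and $\|x\|<2r$, enlarge it by the line through that vector. Repeat until nothing changes.
\item Let $Y_r$ be the part of the resulting group with $t\in I$, with phases taken modulo $2\pi$.
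\end{enumerate}}}
\medskip

\noindent With $m$ spectral lines, step (3) is carried out at most $m+1$ times. Each time it is a search for a short vector in a lattice of rank at most $m+1$, however many samples there are. We prove the following (Theorem \ref{thm:structure} and Corollary \ref{cor:window}).

\begin{theorem*}
Suppose that $f$ has $m$ spectral lines, and that the Vandermonde matrix $[e^{i\lambda\tau l}]_{0\le l\le d,\,\lambda\in\Lambda}$ has rank $m$, with extreme singular values $\sigma_{\min}\le\sigma_{\max}$. Then there are maps
\[
R_{\sigma_{\min}r}(\SW_{d,\tau}f)\longrightarrow Y_r\longrightarrow R_{9\sqrt{m+1}\,\sigma_{\max}r}(\SW_{d,\tau}f),\qquad r>0,
\]
which form an interleaving up to homotopy. Each $Y_r$ is homotopy equivalent to a disjoint union of a finite number $h_r$ of tori, and $Y_r$ changes at no more than $2m+1$ scales. For every field $\F$, all $r\le s$ and all $j\in\N$,
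\[
\operatorname{rank}\big(H_j(Y_r;\F)\to H_j(Y_s;\F)\big)=h_s\binom{n_{r,s}}{j},
\]
where $n_{r,s}$ is the rank of the map on $H_1$ of a single component.
\end{theorem*}

Thus every sufficiently long bar comes from a torus, including those created by sampling, and dimensions $0$ and $1$ determine all the others. Theorem \ref{thm:main} gives a version for infinite spectra, with no smoothness assumption. Short bars, such as those of the odd spheres in \cite{AA}, are not determined by these results.

The second contribution is that the order $\sqrt m$ cannot be improved by any other choice of tori. For each $j\ge2$ we construct periodic functions with $m$ spectral lines in which a $j$-sphere stays homologically nontrivial over a ratio of scales of order $\sqrt m$ (Theorem \ref{thm:sharp}). The construction uses the cosystolic expanders of Evra and Kaufman \cite{EK}, and adapts Gromov's proof of the topological overlap theorem \cite{Gromov,DKW}.

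The third contribution does not involve $m$. If a connected finite complex is a retract of the long-window Rips filtration from scale $a$ to scale $4a$, then it is homotopy equivalent to a torus (Theorem \ref{thm:rigid}). This rests on Hubbuck's torus theorem \cite{Hubbuck}, and it extends to arbitrary bounded time series.

Finally, we apply the model to identify the bars with resonances among the frequencies, and to bound the number of distinct points in $\dgm_0^{\mathcal R}$ in terms of $m$ alone.

Two ideas behind the model come from elsewhere. Encoding an orbit segment as a lattice cut by a slab is the approach of Marklof and Str\"ombergsson \cite{MS} and of Haynes and Marklof \cite{HM} to gap problems. Lemma \ref{lem:round} is a variant, for a slab, of Babai's nearest plane rounding \cite{Babai}. Related phenomena are known for vertex-transitive graphs, where tori arise as scaling limits \cite{BFT}, and for groups of polynomial growth, where new relations appear at boundedly many scales \cite{EH}.

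\subsection{Organization}
Section \ref{sec:prelim} collects background, and Section \ref{sec:fourier} compares sliding window distances with a translation-invariant one. Section \ref{sec:structure} describes the spaces $Y_r$, and Section \ref{sec:rips} proves the interleaving. Sections \ref{sec:sharp} and \ref{sec:rigid} contain the second and third contributions. Section \ref{sec:app} gives the applications.

\subsection{Notation}
We write $\T=\R/2\pi\Z$. A \emph{time set} is $T=I\cap\A$, where $\A\in\{\R,\Z\}$, and either $I=[0,D]$ with $0<D\in\A$, or $I=\R$ and $D=\infty$. Other sampling steps and starting times reduce to these by an affine change of time. A point counts as a torus of dimension $0$. Simplicial complexes are identified with their geometric realizations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Closed subgroups}\label{sub:groups}
Let $H$ be a closed subgroup of a finite-dimensional real vector space. Its identity component $U$ is the largest linear subspace contained in $H$, and $H/U$ is discrete. If $w\in H\smallsetminus U$, then $H+\R w$ is closed and has identity component $U+\R w$. This is because the image of $w$ is a multiple of a basis vector of the lattice $H/U$.

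A closed subgroup $G$ of a torus has finitely many components, each a translate of a torus $G^0$. For every field $\F$ we have $H_j(G^0;\F)=\bigwedge^jH_1(G^0;\F)$, naturally with respect to homomorphisms.

\subsection{Quasiperiodic functions}
As in \cite{GP}, a function is \emph{quasiperiodic} if $f(t)=F(t\omega)$, where $F:\T^N\to\C$ is continuous and the entries of $\omega\in\R^N$ are linearly independent over $\Q$. The case $N=1$ is that of periodic functions. We assume that $f$ is not constant. Its spectral lines are the numbers $\lambda=\langle\kk,\omega\rangle$ with $0\ne\kk\in\Z^N$ and $\widehat F(\kk)\neq0$, and $c_\lambda=|\widehat F(\kk)|$. Define
\begin{equation}\label{eq:rho}
\rho(t)=\|F(\cdot+t\omega)-F\|_{L^2}=\Big(\sum_{\lambda\in\Lambda}c_\lambda^2\,|e^{i\lambda t}-1|^2\Big)^{1/2},
\end{equation}
where $\T^N$ has total measure $1$. Then $\rho(s,t)=\rho(s-t)$ is a translation-invariant, totally bounded pseudometric on $\R$.

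\subsection{Persistent homology}
We use Rips complexes of pseudometric spaces as well. Identifying points at distance zero induces homotopy equivalences that commute with the inclusions $R_r\subset R_s$. Two simplicial maps $g,g'$ are \emph{contiguous} if $g(\sigma)\cup g'(\sigma)$ is a simplex for every simplex $\sigma$; such maps are homotopic.

The \emph{persistent Betti number} $\beta_j^{a,b}$ is the rank of $H_j(R_a;\F)\to H_j(R_b;\F)$. For totally bounded spaces it is finite whenever $a<b$, that is, the persistent homology is $\mathsf q$-tame \cite{CSO}. We use the algebraic stability theorem \cite{CSGO} in logarithmic coordinates. It says that if two $\mathsf q$-tame modules over $(0,\infty)$ are interleaved with respect to $r\mapsto Qr$, then the logarithms of their diagrams are at bottleneck distance at most $\log Q$.

\section{Fourier approximations of sliding window distances}\label{sec:fourier}

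We first reduce the study of $\SW_{d,\tau}f$ to that of $(T,\rho)$. The comparisons are standard, and the Vandermonde factorization is the one used in \cite{toroidal,GP}. Write
\[
\rho_{d,\tau}(s,t)=\frac{\|SW_{d,\tau}f(s)-SW_{d,\tau}f(t)\|_2}{\sqrt{d+1}}.
\]

\begin{prop}\label{prop:window}
Suppose that the numbers $e^{i\lambda\tau}$, $\lambda\in\Lambda$, are distinct.
\begin{enumerate}
\item If $\Lambda$ has $m\le d+1$ elements, then $\Omega=[e^{i\lambda\tau l}]$ has rank $m$, and its extreme singular values satisfy $\sigma_{\min}\rho\le\sqrt{d+1}\,\rho_{d,\tau}\le\sigma_{\max}\rho$.
\item For any $\Lambda$, the number $\epsilon_d=\sup_{s,t\in\R}|\rho_{d,\tau}(s,t)-\rho(s,t)|$ tends to $0$ as $d\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), $\Omega$ is a Vandermonde matrix with distinct nodes. Up to a constant vector, $SW_{d,\tau}f(t)=\Omega x(t)$, where $x(t)$ has entries $\widehat F(\kk)e^{i\lambda t}$. Since $\|x(s)-x(t)\|_2=\rho(s,t)$, the inequalities follow.

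The off-diagonal entries of $\Omega^*\Omega$ are geometric sums, bounded independently of $d$. Hence $\Omega^*\Omega/(d+1)$ tends to the identity, and (2) holds when $\Lambda$ is finite. In general, let $F'$ be a Fej\'er mean of $F$. It has finitely many spectral lines, all in $\Lambda$. Replacing $F$ by $F'$ changes each of $\rho$ and $\rho_{d,\tau}$ by at most $2\|F-F'\|_\infty$, which can be made arbitrarily small.
\end{proof}

\begin{remark}
Short windows are also covered when they reconstruct the torus. If $F$ is $C^1$ and $x\mapsto(F(x+l\tau\omega))_{0\le l\le d}$ is an injective immersion of $\T^N$, then this map is bi-Lipschitz. So $\rho_{d,\tau}$ is bi-Lipschitz equivalent to the pseudometric \eqref{eq:rho} of $e^{i\omega_1t}+\dots+e^{i\omega_Nt}$. Corollary \ref{cor:window}(1) below then holds for the model of that function, with $m=N$ and with the two Lipschitz constants in place of the singular values.
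\end{remark}

\section{The geometric structure of $Y_r$}\label{sec:structure}

Fix a time set $T$. For $r>0$ let $\Lambda_r=\{\lambda\in\Lambda\mid c_\lambda\ge r\}$, a finite set of cardinality $m_r$. Give $E_r=\R^{\Lambda_r}$ the Euclidean norm $\|x\|^2=\sum c_\lambda^2x_\lambda^2$, and put
\[
Z_r=2\pi\Z^{\Lambda_r},\qquad \T_r=E_r/Z_r,\qquad \theta_r=(\lambda)_{\lambda\in\Lambda_r}\in E_r .
\]
Note that
\begin{equation}\label{eq:systole}
\|z\|\ge2\pi r>6r\qquad\text{for all }0\ne z\in Z_r.
\end{equation}
We call the first coordinate of $\R\times E_r$ \emph{time}, and consider the closed subgroup and the cylinder
\[
\Gamma_r=\{(t,t\theta_r+z)\mid t\in\A,\ z\in Z_r\},\qquad C_r=\{(t,x)\mid |t|\le D,\ \|x\|<2r\}.
\]

\begin{definition}
A subgroup $H\subset\R\times E_r$ is \emph{$r$-saturated} if $\R w\subset H$ for every $w\in H\cap C_r$. Let $L_r$ be the intersection of all $r$-saturated subgroups containing $\Gamma_r$, and set
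\[
\widetilde Y_r=L_r\cap(I\times E_r),\qquad Y_r=\widetilde Y_r/Z_r\subset I\times\T_r,\qquad G_r=\{x\in\T_r\mid(0,x)\in Y_r\}.
\]
\end{definition}

The group $L_r$ is itself $r$-saturated. The samples sit in $Y_r$ through the injection $\iota_r(t)=(t,t\theta_r)$, $t\in T$.

For $r\le s$, let $P_{r,s}$ delete the coordinates outside $\Lambda_s$. It sends $\Gamma_r$ into $\Gamma_s$ and $C_r$ into $C_s$. Therefore $P_{r,s}^{-1}(L_s)$ is $r$-saturated and contains $L_r$. We obtain compatible maps $P_{r,s}:Y_r\to Y_s$ with $P_{r,s}\iota_r=\iota_s$, which restrict to homomorphisms $G_r\to G_s$.

Adding one line may bring new vectors into the cylinder, so $L_r$ can be much larger than $\Gamma_r$. The key estimate is that over the interval $I$ it stays close to the samples.

\begin{lemma}\label{lem:round}
The group $L_r$ is closed, and $L_r=\Gamma_r+V_r$, where $V_r$ is its identity component. For every $(t,x)\in\widetilde Y_r$ there is $(t',x')\in\Gamma_r$, in the same coset of $V_r$, with $t'\in T$ and
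\[
\|x-x'\|\le e_r:=2r\big(1+\sqrt{2m_r}\big).
\]
\end{lemma}

\begin{proof}
We build closed subgroups $\Gamma_r=H_0\subset H_1\subset\cdots\subset L_r$, with identity components $U_i$. If $H_{i-1}$ is not $r$-saturated, pick $w\in(H_{i-1}\cap C_r)\smallsetminus U_{i-1}$. Among the elements of $w+U_{i-1}$ whose time has absolute value at most $D$, choose $w_i=(t_i,v_i)$ with $\|v_i\|$ minimal. The minimum exists because linear images of polyhedra are closed. Then $w_i\in H_{i-1}\cap C_r$, and we put $H_i=H_{i-1}+\R w_i\subset L_r$.

By Section \ref{sub:groups}, $H_i$ is closed and $U_i=U_{i-1}+\R w_i$. So the process stops after $p\le m_r+1$ steps at a saturated group, which must be $L_r$. This proves the first assertion.

Let $q$ be the first index with $|t_q|=D$, or $q=p+1$ if there is none. For $i<q$ the constraint on time is inactive at $w_i$. By minimality, $v_i$ is orthogonal to the projection of $U_{i-1}$ to $E_r$. Thus $v_1,\dots,v_{q-1}$ are pairwise orthogonal, of norm less than $2r$.

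For $i>q$, the coset $w_i+U_{i-1}$ contains $w_i-(t_i/t_q)w_q$, which has the form $(0,v)$ with $\|v\|<4r$. Replace $w_i$ by the element $(0,v_i)$ of this coset for which $\|v_i\|$ is minimal. This does not change $H_i$, and still $w_i\in H_{i-1}$. By minimality again, $v_{q+1},\dots,v_p$ are pairwise orthogonal, of norm less than $4r$.

Now let $y\in H_i$ have time in $I$. We claim that $y-s_iw_i$ lies in $H_{i-1}$ and has time in $I$ for some $s_i$, where $|s_i|\le\frac12$ if $i>q$, and $|s_i|\le1$ if $i\le q$. There is $s\in[0,1)$ such that $y-s'w_i\in H_{i-1}$ for all $s'\in s+\Z$. If $i>q$ then $w_i$ has time $0$, and the claim is clear. If $i\le q$, the times of $y-sw_i$ and $y+(1-s)w_i$ lie on either side of the time of $y$, and differ by at most $D$. They cannot both be outside $I$, so the claim holds.

Apply the claim to $(t,x)$ for $i=p,\dots,1$. We reach $(t',x')\in\Gamma_r$ with $t'\in I$ and $x-x'=\sum s_iv_i$. Let $a$ and $b$ count the nonzero $v_i$ with $i<q$ and with $i>q$. Then $a+b\le m_r$. This follows from $p\le m_r+1$ if $q\le p$, and from orthogonality otherwise. Hence
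\[
\|x-x'\|\le2r\sqrt a+2r+2r\sqrt b\le2r\big(1+\sqrt{2m_r}\big).\qedhere
\]
\end{proof}

Call $u>0$ a \emph{critical scale} if $(\Lambda_r,L_r)$ is not constant for $r$ near $u$. Let $h_r$ be the number of components of $Y_r$. For $r\le s$, let $n_{r,s}$ be the rank of $H_1(G_r^0;\F)\to H_1(G_s^0;\F)$. In characteristic zero, $n_{r,s}=\dim P_{r,s}(G_r)$.

\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item Either $Y_r=\iota_r(T)$ is finite, or $Y_r$ is homeomorphic to $I\times G_r$.
\item For $r\le s$, the map $H_j(Y_r;\F)\to H_j(Y_s;\F)$ has rank $h_s\binom{n_{r,s}}{j}$.
\item If $f$ has $m$ spectral lines, there are at most $2m+1$ critical scales.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $V_r$ contains a vector $(1,u)$, then $(t,x)\mapsto(t,x+tu)$ is a homeomorphism from $I\times G_r$ to $Y_r$. Otherwise every vector of $V_r$ has time $0$, and so $\A=\Z$. A nonzero element of $\Gamma_r\cap C_r$ would lie in $V_r$, and would have nonzero time by \eqref{eq:systole}. So there is none, and $L_r=\Gamma_r$. The points $t\theta_r$, $t\in T$, are then $2r$-separated in the compact torus $\T_r$, and $T$ is finite.

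(2) By Lemma \ref{lem:round}, every component of $Y_s$ contains a sample, and so receives a component of $Y_r$. By (1), the component of $Y_r$ through $\iota_r(t)$ deformation retracts onto $\iota_r(t)+G_r^0$. On this set $P_{r,s}$ is a translate of the homomorphism $G_r^0\to G_s^0$. Translations of a torus act trivially on its homology. Therefore the image in each of the $h_s$ components is the $j$-th exterior power of the image of $H_1(G_r^0;\F)$.

(3) The map $P_{r,s}$ is onto $\R\times E_s$ and sends $V_r$ into $V_s$. Hence $m_r$ and $\operatorname{codim}V_r$ are both nonincreasing in $r$, and their sum lies between $0$ and $2m+1$. If the sum is the same at $r$ and $s$, then $\Lambda_r=\Lambda_s$ and $V_r=V_s$. In that case $L_r=L_s$ by Lemma \ref{lem:round}.
\end{proof}

\section{The Rips persistent homology of $(T,\rho)$ and $\SW_{d,\tau}f$}\label{sec:rips}

To compare $Y_r$ with the Rips filtration, we first turn it into a Rips complex. Let $\dd_r$ be the pseudometric on $Y_r$ that ignores time and measures the flat distance in $\T_r$. Put $K_r=R_{2r}(Y_r,\dd_r)$. The maps $P_{r,s}$ do not increase distances, so they induce simplicial maps $K_r\to K_s$. The next lemma is in the spirit of Hausmann's theorem \cite{Hausmann}.

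\begin{lemma}\label{lem:nerve}
There are homotopy equivalences $K_r\to Y_r$ that commute with the maps $P_{r,s}$.
\end{lemma}

\begin{proof}
Let $\widetilde K_r$ be the Rips complex of $\widetilde Y_r$ at scale $2r$, for the pseudometric $\|x-x'\|$. The components of $\widetilde Y_r$ are convex, being cosets of $V_r$ intersected with $I\times E_r$. The endpoints of an edge of $\widetilde K_r$ differ by an element of $L_r\cap C_r\subset V_r$. So every simplex lies in one component, and affine extension defines a $Z_r$-equivariant map $\widetilde K_r\to\widetilde Y_r$.

The Rips complex of a convex component is contractible. Indeed, fix a finite subcomplex. The homotheties of ratio $u\in[0,1]$ about a point of the component are simplicial on it. They are contiguous for close values of $u$, since its finitely many edges have length strictly less than $2r$. Thus every finite subcomplex contracts in the whole complex. It follows that $\widetilde K_r\to\widetilde Y_r$ is a homotopy equivalence.

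Next, take a simplex of $K_r$ and a lift of one of its vertices. By \eqref{eq:systole}, each other vertex has exactly one lift at distance less than $2r$ from the chosen one. Two of these lifts are less than $4r$ apart, and become less than $2r$ apart after one of them is translated by some $z\in Z_r$. Then $\|z\|<6r$, so $z=0$. The simplex therefore lifts uniquely, and $\widetilde K_r\to K_r$ is a principal $Z_r$-covering, as is $\widetilde Y_r\to Y_r$.

An equivariant map between such coverings which is a homotopy equivalence induces a weak equivalence of the bases. Here both bases have the homotopy type of CW complexes. The maps commute with $P_{r,s}$ because $P_{r,s}$ is linear.
\end{proof}

The error in the interleaving is governed by the increasing function
\[
\Phi(r)=9\Big(r^2+\sum_{\lambda\in\Lambda}\min\{r^2,c_\lambda^2\}\Big)^{1/2}.
\]
It tends to $0$ with $r$, by dominated convergence. If $f$ has $m$ spectral lines, then $\Phi(r)\le\gamma_mr$, where $\gamma_m=9\sqrt{m+1}$.

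\begin{theorem}\label{thm:main}
For every quasiperiodic $f$ and every time set $T$ there are maps
\[
R_r(T,\rho)\xrightarrow{\ A_r\ }Y_r\xrightarrow{\ B_r\ }R_{\Phi(r)}(T,\rho),\qquad r>0,
\]
which form an interleaving up to homotopy. That is, they commute up to homotopy with the inclusions and the maps $P_{r,s}$, the composite $B_rA_r$ is homotopic to the inclusion, and $A_{\Phi(r)}B_r$ is homotopic to $P_{r,\Phi(r)}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:nerve} we may replace $Y_r$ with $K_r$. Put $\varphi=\Phi/9$ and $\eta_r^2=\sum_{c_\lambda<r}c_\lambda^2$, so that $\varphi(r)^2=(1+m_r)r^2+\eta_r^2$. Comparing chords with arcs gives
\begin{equation}\label{eq:chord}
\dd_r(\iota_rt,\iota_rt')\le\tfrac\pi2\,\rho(t,t'),\qquad \rho(t,t')^2\le\dd_r(\iota_rt,\iota_rt')^2+4\eta_r^2 .
\end{equation}
By the first inequality, $\iota_r$ is a simplicial map $R_r(T,\rho)\to K_r$. This is $A_r$, and it commutes with the inclusions and the maps $P_{r,s}$.

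By Lemma \ref{lem:round}, we can choose $\nu_r:Y_r\to T$ such that $\nu_r\iota_r$ is the identity and $\dd_r(y,\iota_r\nu_ry)\le e_r$ for all $y$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
r+e_r=r\big(3+\sqrt8\sqrt{m_r}\big)\le\sqrt{17}\,\varphi(r).
\end{equation}
Let $r\le s$, and let $\sigma$ be a simplex of $K_r$. Take any two elements $t,t'$ of $\nu_r(\sigma)\cup\nu_sP_{r,s}(\sigma)$. Each of $\iota_st$ and $\iota_st'$ is within $\max\{e_r,e_s\}$ of $P_{r,s}(\sigma)$. So by \eqref{eq:cs},
\[
\dd_s(\iota_st,\iota_st')\le2r+2\max\{e_r,e_s\}\le2\sqrt{17}\,\varphi(s).
\]
Now \eqref{eq:chord} yields $\rho(t,t')^2\le72\,\varphi(s)^2<\Phi(s)^2$.

With $s=r$, this shows that $\nu_r$ is a simplicial map $K_r\to R_{\Phi(r)}(T,\rho)$, which we take as $B_r$. For general $s$, it shows that $B_r$ and $B_sP_{r,s}$ are contiguous in $R_{\Phi(s)}(T,\rho)$. The composite $B_rA_r$ is the inclusion, by the choice of $\nu_r$.

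Finally let $s=\Phi(r)$. The set $P_{r,s}(\sigma)\cup\iota_s\nu_r(\sigma)$ has $\dd_s$-diameter at most $2r+2e_r<2s$. Hence $A_sB_r$ is contiguous to $P_{r,s}$.
\end{proof}

In particular, the persistent Betti numbers of $(T,\rho)$ satisfy
\begin{equation}\label{eq:betti}
\beta_j^{\,r,\Phi(s)}\le h_s\binom{n_{r,s}}{j}\le\beta_j^{\,\Phi(r),s},
\end{equation}
where the first inequality holds for $r\le s$, and the second for $\Phi(r)\le s$. Away from the critical scales the count is exact.

\begin{corollary}\label{cor:exact}
Suppose that $f$ has $m$ spectral lines, that $b\ge3a>0$, and that $[a/\gamma_m,b]$ contains no critical scale. Then, for every field and every $j\in\N$,
\[
\beta_j^{a,b}(T,\rho)=h_a\binom{\dim G_a}{j}.
\]
\end{corollary}

\begin{proof}
Put $r=a/\gamma_m$. Then $Y_r=Y_a=Y_b$ and $\Phi(r)\le a$, so \eqref{eq:betti} gives the lower bound. Since $\dd_a=\dd_r$, equations \eqref{eq:chord} and \eqref{eq:cs} show that $\nu_r$ sends each simplex of $K_a$ to a set of diameter less than
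\[
2a+2(e_r^2+\eta_r^2)^{1/2}\le2a+2\sqrt{18}\,\varphi(r)\le3a.
\]
Thus the inclusion $R_a\subset R_b$ factors through $K_a\simeq Y_a$, which gives the upper bound.
\end{proof}

We now return to finite windows.

\begin{corollary}\label{cor:window}
Suppose that the numbers $e^{i\lambda\tau}$, $\lambda\in\Lambda$, are distinct.
\begin{enumerate}
\item If $f$ has $m\le d+1$ spectral lines, there is an interleaving up to homotopy
\[
R_{\sigma_{\min}r}(\SW_{d,\tau}f)\to Y_r\to R_{\gamma_m\sigma_{\max}r}(\SW_{d,\tau}f).
\]
Consequently, with $\sigma=(\gamma_m\sigma_{\min}\sigma_{\max})^{1/2}$ and for every $j$, the logarithms of $\dgm_j^{\mathcal R}(\SW_{d,\tau}f)$ and $\sigma\cdot\dgm_j(Y)$ are at bottleneck distance at most $\frac12\log(\gamma_m\sigma_{\max}/\sigma_{\min})$.
\item For any spectrum, there is an interleaving up to homotopy
\[
R_{r-\epsilon_d}(T,\rho_{d,\tau})\to Y_r\to R_{\Phi(r)+\epsilon_d}(T,\rho_{d,\tau}),
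\]
where $\epsilon_d\to0$ does not depend on $T$.
\end{enumerate}
\end{corollary}

\begin{proof}
Compose the maps of Theorem \ref{thm:main} with the inclusions of Rips complexes given by Proposition \ref{prop:window}. The bound on diagrams is algebraic stability.
\end{proof}

\section{Sharpness: how long can a sphere persist?}\label{sec:sharp}

Tori have no higher homotopy groups. So by Theorem \ref{thm:main}, every map $S^j\to R_r(T,\rho)$ with $j\ge2$ is null-homotopic at scale $9\sqrt{m+1}\,r$. The same conclusion would follow from any other interleaving with unions of tori, with its own factor. We show that this factor must be of order $\sqrt m$.

\begin{theorem}\label{thm:sharp}
For every $j\ge2$ there is $\kappa_j>0$ with the following property. For arbitrarily large $m$, there are a periodic function with $m$ spectral lines, a scale $r$, and a map $S^j\to R_r(\R,\rho)$ whose fundamental class is nonzero in
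\[
H_j\big(R_{\kappa_j\sqrt m\,r}(\R,\rho);\F_2\big).
\]
\end{theorem}

The function will have positive integer frequencies. Thus $\rho=\rho_{d,\tau}$ exactly, for $\tau=2\pi/(d+1)$ and all large $d$. The proof has two parts. We first show that every lattice appears locally in some periodic function, by the cyclic approximation of Paz and Schnorr \cite{PS}. We then find a suitable lattice.

\begin{lemma}\label{lem:realize}
Let $M$ be a Euclidean lattice of rank $\ell\ge1$, and let $b>0$. There are a $2\pi$-periodic function with $\ell+1$ spectral lines, a homomorphism $\alpha:M\to\T$, and a map $\zeta:\{t\in\T\mid\rho(t)<b\}\to M$, such that:
\begin{enumerate}
\item $\rho(\alpha z)\le2\|z\|$ and $\|\zeta(t)\|\le7\rho(t)$;
\item $\zeta(t_1)+\zeta(t_2)+\zeta(t_3)=0$ whenever $t_1+t_2+t_3=0$ and all three terms are defined;
\item $\zeta(\alpha z)=z$ if $\|z\|<b/2$.
\end{enumerate}
\end{lemma}

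\begin{proof}
In suitable orthonormal coordinates, $M=B\Z^\ell$ with $B$ upper triangular. For $n\in\N$, form an integer matrix $A$ by rounding down the entries of $nB^{-1}$ and then placing $1$'s on the subdiagonal. As $n\to\infty$, we have $A/n\to B^{-1}$. So we can fix $n>50b$ such that $A$ is invertible and $J=nA^{-1}B^{-1}$ satisfies $\frac12\|z\|\le\|Jz\|\le2\|z\|$.

Deleting the first row and last column of $A$ leaves a minor equal to $1$. By the Smith normal form, $JM/n\Z^\ell\cong\Z^\ell/A\Z^\ell$ is cyclic, of order $Q=|\det A|$. Write a generator as $na/Q$ with $a\in\Z^\ell$. After adding multiples of $Q$, we may assume that the entries $a_l$ are distinct and larger than $Q$. Put
\[
f(t)=n\|a\|\,e^{iQt}+\frac n{2\pi}\sum_{l=1}^{\ell}e^{ia_lt}.
\]
Define $\alpha z=2\pi k/Q$ when $Jz\equiv k\,na/Q$ modulo $n\Z^\ell$. Chords are shorter than arcs, so $\rho(\alpha z)\le\|Jz\|\le2\|z\|$.

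Let $\rho(t)<b$, and write $t=2\pi k/Q+u$ with $|u|\le\pi/Q$. The first term of $f$ gives
\begin{equation}\label{eq:u}
n\|a\|Q\,|u|\le\tfrac\pi2\rho(t).
\end{equation}
The other terms show that $\frac n{2\pi}ta$ is within $\frac\pi2\rho(t)$ of $n\Z^\ell$. Hence $k\,na/Q$ is within $\pi\rho(t)$ of $n\Z^\ell$. So there is $\zeta(t)\in M$ with $t=\alpha\zeta(t)+u$ and $\|\zeta(t)\|\le2\pi\rho(t)$. This proves (1).

Suppose that $\alpha z+u=0$ in $\T$, with $\|z\|<n/2$ and $|u|<2\pi/Q$. Then $u=0$, so $Jz\in n\Z^\ell$, and therefore $z=0$. By (1), \eqref{eq:u} and $n>50b$, this applies to $\zeta(t_1)+\zeta(t_2)+\zeta(t_3)$ in (2), and to $\zeta(\alpha z)-z$ in (3).
\end{proof}

The lattice comes from the following theorem. Write $|z|$ for the number of simplices on which a cochain $z$ is nonzero, and call it the \emph{weight} of $z$. The norm used in \cite{EK} is comparable to $|z|/q$, because the complexes are pure and of bounded degree.

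\begin{theorem}[{Evra--Kaufman \cite[Corollary 1.12]{EK}}]\label{thm:EK}
For every $j\ge2$ there are constants $\Delta,K,\mu>0$, and $j$-dimensional simplicial complexes $X$ with an arbitrarily large number $q$ of vertices, such that:
\begin{enumerate}
\item every vertex lies in at most $\Delta$ simplices;
\item for $1\le i\le j$, every coboundary $z\in C^i(X;\F_2)$ has a primitive of weight at most $K|z|$;
\item for $0\le i\le j-1$, every cocycle in $C^i(X;\F_2)$ of weight less than $\mu q$ is a coboundary, and is zero if $i=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof (of Theorem \ref{thm:sharp})]
Take $X$ as in Theorem \ref{thm:EK}. For each coboundary $z$ modulo $2$, fix $S(z)$ with $\delta S(z)=z$ and $|S(z)|\le K|z|$. Let
\[
M=\delta C^{j-1}(X;\Z)\subset C^j(X;\Z),
\]
with the $\ell^2$ norm. Its rank is at most $\Delta q$, and the reduction of $z\in M$ modulo $2$ has weight at most $\|z\|^2$.

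Put $r=3j\sqrt\Delta$ and $b=\varepsilon\sqrt q$. All cochains modulo $2$ to which we apply Theorem \ref{thm:EK}(3) will have weight $O(b^2)$, with constants depending only on $j$, $\Delta$ and $K$. We fix $\varepsilon>0$ so small that these weights are less than $\mu q$, and then take $q$ so large that $b>r$. Let $f,\alpha,\zeta$ be given by Lemma \ref{lem:realize}. Since $f$ is $2\pi$-periodic, we may work with $(\T,\rho)$ in place of $(\R,\rho)$.

\smallskip
\emph{A sphere at scale $r$.} Number the vertices of $X$ from $1$ to $q$, and use this order to define cup products. Let $\mathbf 1_a\in C^0(X;\Z)$ be the indicator of the vertex $a$, and let $U_a=\mathbf 1_1+\dots+\mathbf 1_a$ for $0\le a\le q$. Define
\[
g:\{0,\dots,q\}^j\to M,\qquad g(a_1,\dots,a_j)=\delta U_{a_1}\smile\cdots\smile\delta U_{a_j}.
\]
Since $\delta U_0=\delta U_q=0$, the map $g$ vanishes on the boundary of the cube $[0,q]^j$.

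Raising one coordinate from $a-1$ to $a$ changes $g$ by a product with a factor $\delta\mathbf 1_a$. This product has values in $\{0,\pm1\}$ and is supported on simplices containing $a$, so its norm is at most $\sqrt\Delta$. Hence $g$ sends the vertices of each unit cube to a set of diameter at most $j\sqrt\Delta<b/2$. Triangulate the grid of unit cubes without new vertices. Then $\alpha g$ is a simplicial map $[0,q]^j\to R_r(\T,\rho)$ which is constant on the boundary. It defines our map from $S^j$.

\smallskip
\emph{A cocycle at scale $b$.} From now on coefficients are in $\F_2$. For $1\le p\le j$ we define linear maps $\psi_p:C_p(R_b(\T,\rho))\to C^{j-p}(X)$ on simplices by
\[
\psi_1(\{t,t'\})=S\big(\zeta(t-t')\bmod2\big),\qquad \psi_p(\sigma)=S\big(\psi_{p-1}(\partial\sigma)\big).
\]
Lemma \ref{lem:realize} gives $\zeta(-t)=-\zeta(t)$. So $\psi_1$ is well defined, and its value on an edge has weight at most $49Kb^2$.

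Now let $\sigma$ be a $p$-simplex with $2\le p\le j+1$. The cochain $\psi_{p-1}(\partial\sigma)$ is a cocycle: by Lemma \ref{lem:realize}(2) if $p=2$, and because $\partial\partial=0$ if $p>2$. By induction it has weight $O(b^2)$. For $p\le j$ it is therefore a coboundary, so $\psi_p(\sigma)$ is defined and has weight $O(b^2)$. For $p=j+1$ it has degree $0$, and so it vanishes. Thus $\psi_j$ is zero on boundaries.

\smallskip
\emph{The pairing.} Let $W_*$ be the cubical chain complex of $[0,q]^j$ relative to its boundary, and let $w\in W_j$ be the sum of all the $j$-cubes, so that $\partial w=0$. Subdividing a cube, applying $\alpha g$, and then applying $\psi_p$ gives maps $\psi'_p:W_p\to C^{j-p}(X)$ for $1\le p\le j$. Their values on cubes have weight $O(b^2)$. It suffices to show that $\psi_j'(w)\ne0$. We do this with a chain homotopy of small weight, as in \cite{Gromov,DKW}.

On the cells of $[0,q]$ put $\chi(a)=\delta U_a$ and $\chi([a-1,a])=\mathbf 1_a$. Define $\chi_p:W_p\to C^{j-p}(X)$ by
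\[
\chi_p(c_1\times\dots\times c_j)=\chi(c_1)\smile\cdots\smile\chi(c_j).
\]
Then $\chi_0=g\bmod 2$, and $\delta\chi_p=\chi_{p-1}\partial$ by the Leibniz rule. For $p\ge1$, the value of $\chi_p$ on a cube has weight at most $\Delta$. Also $\chi_j(w)=U_q\smile\cdots\smile U_q$ is the constant function $1$. On the other side, $\delta\psi'_1=\chi_0\partial$ by Lemma \ref{lem:realize}(3), and $\delta\psi'_p=\psi'_{p-1}\partial$ for $p\ge2$.

Put $\Theta_0=0$. Suppose that $\Theta_{p-1}:W_{p-1}\to C^{j-p}(X)$ has been defined, and for a $p$-cube $c$ consider
\[
z(c)=\chi_p(c)+\psi_p'(c)+\Theta_{p-1}(\partial c).
\]
For $p=1$ this is a cocycle, by the identities above. For $p\ge2$ it is a cocycle provided $\delta\Theta_{p-1}=\chi_{p-1}+\psi'_{p-1}+\Theta_{p-2}\partial$. By induction it has weight $O(b^2)$. If $p<j$ it is a coboundary, and setting $\Theta_p(c)=S(z(c))$ continues the induction. If $p=j$ it is zero. Summing over all $j$-cubes gives $\psi'_j(w)=\chi_j(w)\ne0$.

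The sphere therefore survives from scale $3j\sqrt\Delta$ to scale $\varepsilon\sqrt q$, while $f$ has $m\le\Delta q+1$ spectral lines. The ratio of these scales is at least $\kappa_j\sqrt m$. It tends to infinity with $q$, and hence so does $m$, by Theorem \ref{thm:main}.
\end{proof}

\section{Rigidity: which shapes can persist?}\label{sec:rigid}

A homology class can thus be long-lived without coming from a torus. Reconstructing a whole space asks for more. Say that a space $X$ \emph{persists from $a$ to $b$} if there are maps
\[
X\xrightarrow{\ \phi\ }R_a\subset R_b\xrightarrow{\ \psi\ }X
\]
whose composite is homotopic to the identity. This holds, for example, when $R_a\simeq X$ and the inclusion is a homotopy equivalence. Here the number of spectral lines plays no role. We use the following result.

\begin{theorem}[Hubbuck \cite{Hubbuck}]\label{thm:Hubbuck}
A connected finite complex which is a homotopy commutative $H$-space has the homotopy type of a torus.
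\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $\rho$ be any translation-invariant pseudometric on $\A$, and let $T=I\cap\A$ be a time set. Suppose that a connected finite complex $X$ persists from $a$ to $b$ in the Rips filtration of $(T,\rho)$. If $b\ge4a$, or if $I=\R$ and $b\ge2a$, then $X$ is homotopy equivalent to a torus.
\end{theorem}

\begin{proof}
Choose a finite connected subcomplex $K\subset R_a$ containing $\phi(X)$. If $K$ is a vertex, then $X$ is contractible. Otherwise let $p>0$ be the largest difference of times along an edge of $K$, so that $\rho(p)<a$. After translating $T$, we may assume that $\{0,p\}$ is such an edge. After a homotopy of $\phi$ within $K$, we may assume that $\phi(x_0)=0$ for some vertex $x_0$ of $X$.

If $I=\R$, put $\bar t=t$. Otherwise put $\bar t=t-p\lfloor t/p\rfloor$, which lies in $T$ for all $t\in\A$. Let $\sigma,\sigma'$ be simplices of $K$. If $I=\R$, the set
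\[
\{\,\overline{s+t}\mid s\in\sigma,\ t\in\sigma'\}
\]
has diameter less than $2a$. Otherwise the sums $s+t$ lie in an interval of length $2p$, so the integers $\lfloor(s+t)/p\rfloor$ differ by at most $2$, and the diameter is less than $4a$. In both cases this set is a simplex of $R_b$. In barycentric coordinates we can therefore define a continuous, commutative product
\[
K\times K\to R_b,\qquad \Big(\sum_su_s[s]\Big)*\Big(\sum_tv_t[t]\Big)=\sum_{s,t}u_sv_t\,[\,\overline{s+t}\,].
\]

We claim that multiplication by $[0]$, which is the simplicial map $t\mapsto\bar t$, is homotopic to the inclusion. For $I=\R$ it is the inclusion. Otherwise, for $k\in\N$ let $l_k(t)$ be the integer of $[-k,k]$ closest to $\lfloor t/p\rfloor$, and put $g_k(t)=t-p\,l_k(t)$. This lies between $t$ and $\bar t$, and hence in $T$. On a simplex of $K$, the values of $l_k$ and $l_{k+1}$ together fill at most two consecutive integers. So $g_k$ and $g_{k+1}$ are contiguous simplicial maps $K\to R_{2a}$. Since $g_0$ is the inclusion, and $g_k(t)=\bar t$ on $K$ for large $k$, the claim follows.

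Now $x\cdot y=\psi(\phi(x)*\phi(y))$ is a commutative product on $X$, and $e(x)=x\cdot x_0$ is homotopic to the identity. Choose a based homotopy inverse $e':(X,e(x_0))\to(X,x_0)$ of $e$. Then $(x,y)\mapsto e'(x\cdot y)$ makes $X$ a commutative $H$-space, and Theorem \ref{thm:Hubbuck} applies.
\end{proof}

\begin{remark}
The factor $2$ is optimal among invariant pseudometrics. On $\Z$, let $\rho(t)$ be $0$ if $t\equiv0$, $2$ if $t\equiv3$, and $1$ otherwise, modulo $6$. For $1<r\le2$, the Rips complex of the metric quotient is the boundary of an octahedron.
\end{remark}

Sliding windows of suitable time series do recover spheres and Klein bottles \cite{twisty}. The next statement, which assumes no recurrence, limits this phenomenon for long windows.

\begin{corollary}
Let $f:\Z\to\C$ be bounded, let $T=\{0,\dots,D\}$ with $D\le d$, and put $\epsilon=4\|f\|_\infty\sqrt{D/(d+1)}$. A connected finite complex that persists from $a$ to $4a+5\epsilon$ in the Rips filtration of $(T,\rho_{d,1})$ is homotopy equivalent to a torus.
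\end{corollary}

\begin{proof}
Let $\tilde f$ be the $(d+1)$-periodic function that agrees with $f$ on $\{0,\dots,d\}$. Its normalized sliding window distance $\tilde\rho$ is translation-invariant. For $t\in T$, the windows of $f$ and $\tilde f$ differ in at most $D$ entries, so $|\rho_{d,1}-\tilde\rho|\le\epsilon$ on $T\times T$. The complex therefore persists from $a+\epsilon$ to $4(a+\epsilon)$ for $\tilde\rho$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Resonances and dissonance}
When $I=\R$, the model can be read directly from the spectrum. A \emph{resonance} is a vector $k\in\Z^\Lambda$ such that $t\sum k_\lambda\lambda\in2\pi\Z$ for all $t\in\A$. Its \emph{order} is $\|k\|_*=(\sum k_\lambda^2/c_\lambda^2)^{1/2}$. A resonance of order at most $1/r$ is supported on $\Lambda_r$, so we can define
\[
G'_r=\Big\{x\in\T_r\ \Big|\ \sum k_\lambda x_\lambda\in2\pi\Z\text{ for all resonances with }\|k\|_*\le1/r\Big\}.
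\]
This is the Pontryagin dual of the abelian group generated by the lines of amplitude at least $r$, subject to the resonances of order at most $1/r$.

\begin{prop}
If $I=\R$ and $f$ has $m$ spectral lines, then $G_r\subset G'_r$, and $P_{r,s}(G'_r)\subset G_s$ for $s\ge\pi mr$. Consequently there is an interleaving up to homotopy
\[
R_r(T,\rho)\to G'_r\to R_{\pi m\gamma_mr}(T,\rho).
\]
\end{prop}

\begin{proof}
Let $H\subset E_r$ be the preimage of $G'_r$. If $x\in H$ and $\|x\|<2r$, then for each defining resonance $\sum k_\lambda x_\lambda$ is a multiple of $2\pi$ of absolute value less than $2$. It is therefore zero, and $\R x\subset H$. Hence $\R\times H$ is $r$-saturated. It contains $\Gamma_r$, so $G_r\subset G'_r$.

By recurrence, $\Gamma_s\cap C_s$ contains vectors with arbitrarily large time. They lie in $V_s$, and their directions converge to $(1,0)$. So $(1,0)\in V_s$, and $Y_s=\R\times G_s$ for every $s$. In particular $t\theta_s\in G_s$ for all $t\in\A$, and every $k\in\Z^{\Lambda_s}$ that annihilates $G_s$ is a resonance.

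Let $M$ be the preimage of $G_s$ in $E_s$, modulo its identity component. It is a lattice of rank at most $m$, and by saturation it has no nonzero vector shorter than $2s$. The annihilator of $G_s$, with the norm $\|\cdot\|_*$, is $2\pi$ times the dual lattice $M^*$. By Banaszczyk's transference theorem \cite{Ban}, the covering radius of $M^*$ times the length of a shortest vector of $M$ is at most $m/2$. Every lattice is generated by its vectors of length at most twice the covering radius. So the annihilator is generated by resonances of order at most $\pi m/s\le1/r$. These annihilate $G'_r$, which proves the second inclusion. Theorem \ref{thm:main} now gives the interleaving.
\end{proof}

\begin{example}
In \cite{GP}, a toroidal diagram is used to recognize a dissonant musical interval. Consider $f(t)=e^{ipt}+e^{iqt}$ and $T=\R$, where $p,q$ are coprime positive integers with $p^2+q^2>\pi^2$. The orbit lifts to parallel lines at distance $2u$, where $u=\pi/\sqrt{p^2+q^2}$. So $G_r$ is a circle for $r\le u$, the whole $2$-torus for $u<r\le1$, and a point for $r>1$. Over any field,
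\[
\dgm_1(Y)=\{(0,1),(u,1)\},\qquad\dgm_2(Y)=\{(u,1)\}.
\]
When $p^2+q^2$ is large, this periodic signal therefore has a two-dimensional Rips bar whose ratio is within a constant factor of $\sqrt{p^2+q^2}$. The bar measures the order of the simplest resonance. It does not by itself certify that the frequency ratio is irrational.
\end{example}

\subsection{A three gap theorem for $0$-dimensional persistence}
Let $T=\{0,\dots,D\}$. The finite death times in $\dgm_0^{\mathcal R}(T,\rho)$ are the nonzero edge lengths of a minimum spanning tree. For one spectral line they take at most three values, by the three gap theorem (see \cite{MS}). On flat tori of higher dimension, the number of distinct nearest neighbor distances is bounded \cite{BS,HM}, but those distances account for only part of the tree. We can now bound the whole tree, though with a much larger constant.

\begin{theorem}
If $f$ has $m$ spectral lines and $T=\{0,\dots,D\}$, then $\dgm_0^{\mathcal R}(T,\rho)$ has at most
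\[
2\cdot81^m(2m+1)\log_2(2\gamma_m)
\]
distinct finite death times, whatever the frequencies, the amplitudes and $D$.
\end{theorem}

\begin{proof}
The map $R_a\to Y_a$ is onto on components, and so is the inclusion $R_{a/\gamma_m}\subset R_a$, which factors up to homotopy through $Y_{a/\gamma_m}$. Hence the number of components of $R_a$ lies between $h_a$ and $h_{a/\gamma_m}$. Every death time therefore lies in $[u,\gamma_mu]$ for some critical scale $u$. These intervals are covered by at most $(2m+1)\log_2(2\gamma_m)$ intervals of the form $[r,2r)$. It remains to show that each of the latter contains at most $2\cdot81^m$ death times.

For each death time $\epsilon\in[r,2r)$, choose $s<s+k$ in $T$, in different components of $R_\epsilon$, with $\rho(k)=\epsilon$. The vectors $x(k)=(c_\lambda(e^{i\lambda k}-1))_\lambda$ lie in the ball of radius $2r$ in $\C^m$, and $\|x(k)-x(k')\|_2=\rho(k-k')$. That ball is covered by $9^{2m}$ open balls of radius $r/2$. Suppose that three death times $\epsilon_1<\epsilon_2<\epsilon_3$, with data $(s_i,k_i)$, give vectors in the same small ball. Then $\rho(k_i-k_l)<r$ for all $i,l$.

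If $k_i<k_l$ for some $i<l$, then $s_l,\ s_l+k_i,\ s_l+k_l$ is a path in $R_{\epsilon_l}$, which is impossible. So $k_1>k_2>k_3$. Let $p=k_1-k_2$, and let $s\in[0,p)$ be the residue of $s_3$ modulo $p$. In $R_{\epsilon_3}$, steps of size $p$ join $s_3$ to $s$, and $s_3+k_3$ to $s+k_3$. Moreover $s+k_2<k_1\le D$, so $s,\ s+k_2,\ s+k_3$ is a path in $R_{\epsilon_3}$. This joins $s_3$ to $s_3+k_3$, a contradiction.
\end{proof}

\end{document}
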